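# Optimal depth of pleated surfaces in toroidal cusps and the number of compressing slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a toroidal cusp of a hyperbolic 3-manifold, and let $F$ be a closed essential surface of genus $g$ that is not coannular to $\partial N$. Wu proved that $F$, if pleated, has depth less than $\ln(2\pi g)$ in $N$, and that fewer than $3200g^2$ Dehn fillings of $N$ compress $F$. We lower the first bound to $\ln(3g-\frac32)$, which is optimal up to $O(1/g)$ even in one fixed knot complement. We show that for large $g$ the largest possible number of compressing slopes lies between $3.64g^2$ and $4.92g^2$. Moreover, depth $\ln g-O(1)$ and quadratically many compressing slopes occur in every cusp of every hyperbolic 3-manifold of finite volume.

## 1. Introduction

Throughout, $M=\mathbb H^3/\Gamma$ is a complete orientable hyperbolic 3-manifold and $N$ is a toroidal cusp, whose preimage is a union of horoballs with disjoint interiors. A *closed essential surface* $F$ is a $\pi_1$-injective map to $M$ from a closed orientable surface $S$ of genus $g\ge2$. A nonorientable surface may be replaced by its orientation cover. We call $F$ *coannular* to $\partial N$ if a nontrivial element of $\pi_1F$ is conjugate into $\pi_1N$. The *depth* $d_N(F)$ is the largest distance from a point of $F\cap N$ to $\partial N$, or zero if there is no such point.

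Wu [Wu3] proved that $d_N(F)<\ln(2\pi g)$ when $F$ is pleated and not coannular to $\partial N$. Our first result improves this estimate.

**Theorem 1.1.** *Let $F$ be a closed essential pleated surface of genus $g$ that is not coannular to $\partial N$. Then $d_N(F)<\ln(3g-\frac32)$.*

A slope $\gamma$ on $\partial N$ *compresses* $F$ if $F$ is not $\pi_1$-injective in the Dehn filling $M(\gamma)$. Suppose that $F$ is not coannular to any cusp. If $F$ is embedded, it has at most three compressing slopes [Wu1]. In general there are finitely many [Ba], and Wu deduced from his depth estimate that there are fewer than $3200g^2$. He asked whether there is a bound independent of $g$. Jaipong [Ja], building on Leininger [Le], showed that there is none in the figure eight knot complement. The next two theorems determine the order of growth.

**Theorem 1.2.** *Let $N$ be maximal, and let $A$ be the area of $\partial N$. A closed essential surface of genus $g$ that is not coannular to $\partial N$ has at most*
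$$\frac{864}{\pi^2(\pi+2)}\,\frac{g^2}{A}+Cg\ln g$$
*compressing slopes, where $C$ is an absolute constant.*

Consider the closed essential surfaces of genus at most $g$ that are not coannular to $\partial N$. Let $C_N(g)$ be the largest number of compressing slopes of such a surface, and let $D_N(g)$ be the supremum of the depths of the pleated ones.

**Theorem 1.3.** *Let $N$ be any cusp of any $M$ of finite volume. There is a constant $c=c(M,N)>0$ such that the following hold for all large $g$.*

1. *$D_N(g)\ge\ln g-c$ and $C_N(g)\ge g^2/c$.*
2. *If $N$ is the maximal cusp of the $(3,3,3)$ pretzel knot complement, then $D_N(g)\ge\ln(3g-c)$.*
3. *If $M$ is the figure eight knot complement, then $C_N(g)\ge\frac{36}{\pi^2}g^2-cg\ln g$.*

*These lower bounds are given by quasi-Fuchsian surfaces.*

Thus $D_N(g)=\ln g+O(1)$ and $C_N(g)\asymp g^2$ in every manifold of finite volume, and Theorem 1.1 cannot be improved by more than $O(1/g)$. Every maximal cusp has $A\ge2\sqrt3$ by [GHMTY]. Hence, for large $g$,
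$$3.64\,g^2<\sup_{M,N}C_N(g)<4.92\,g^2 .$$
We do not determine the leading coefficient here, nor the best constant in place of $\frac32$ in Theorem 1.1.

Section 2 proves Theorem 1.1 from an inequality that controls all excursions of $F$ into $N$ at once. Section 3 applies that inequality to Dehn filling. Section 4 proves Theorem 1.3 by constructing closed surfaces whose limit sets follow prescribed polygons.

## 2. Proof of Theorem 1.1

We use the model $\mathbb H^3=\mathbb C\times(0,\infty)$ and call the last coordinate the height. Coordinates in which a horoball $B$ is the set of points of height at least 1 are called *$B$-coordinates*. They define a Euclidean distance $|\cdot|_B$ on the sphere at infinity minus the center of $B$. If $B,B'$ have disjoint interiors and centers $x,x'$, then
$$|x'-\xi|_B\,|x-\xi|_{B'}=e^{-d(B,B')}\le1\qquad(\xi\ne x,x'). \tag{2.1}$$
Indeed, when $x=\infty$ and $x'=0$, the change of coordinates is $\xi\mapsto e^{-d(B,B')}/\xi$.

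Let $\mathcal B$ be the set of horoballs covering $N$. Let $F$ be a closed essential surface that is not coannular to $\partial N$, so that $G=\pi_1F<\Gamma$ acts freely on $\mathcal B$. Write $\Lambda$ for its limit set and $\Omega$ for its domain of discontinuity. We use these standard consequences of the work of Ahlfors, Thurston and Bonahon [Th, Bo, Ca].

- The set $\Lambda$ is connected, so the components of $\Omega$ are simply connected.
- The surface $\Omega/G$ has finite type. The two ends of $\mathbb H^3/G\cong S\times\mathbb R$ give a $G$-invariant decomposition $\Omega=\Omega^+\sqcup\Omega^-$ with $|\chi(\Omega^\pm/G)|\le2g-2$.
- The injectivity radius of $\mathbb H^3/G$ is bounded above on its convex core.

The interior of each $B\in\mathcal B$ embeds in $\mathbb H^3/G$, so the injectivity radius is unbounded along any ray to its center. The center therefore lies in $\Omega$, and we get a decomposition $\mathcal B=\mathcal B^+\sqcup\mathcal B^-$.

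Let $K_B$ be the Euclidean convex hull of $\Lambda$ in $B$-coordinates, and let $p(B)$ be its perimeter. The compact set $K_B$ has nonempty interior, since otherwise $\Lambda$ would be an arc with a $G$-invariant pair of endpoints. Write $t_+=\max(t,0)$.

**Theorem 2.1.** *For each choice of sign,*
$$\sum_{B\in\mathcal B^\pm/G}\big(p(B)-6\big)_+\le12(g-1).$$

The proof punctures the surface at the centers of the horoballs. It then uses horocycle packing in the manner of Agol [Ag, Theorem 5.1].

*Proof.* Let $\Omega_0$ be a component of $\Omega$, with stabilizer $G_0$. Let $B_1,\dots,B_k$ be $G_0$-inequivalent horoballs centered in $\Omega_0$, with $k\ge1$ and $p(B_i)>6$. It suffices to prove
$$\sum_i p(B_i)\le6\big(|\chi(\Omega_0/G_0)|+k\big). \tag{2.2}$$

Let $X$ be the union of the $G_0$-orbits of their centers, and write $B_x$ for the horoball centered at $x\in X$. Put $U=\Omega_0\setminus X$, and let $H$ be the hyperbolic convex hull of $\hat{\mathbb C}\setminus U$. It has nonempty interior. In its path metric, $R=\partial H/G_0$ is a complete hyperbolic surface homeomorphic to $U/G_0$ [Th, EM].

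We first check that all ends of $R$ are cusps. In $B_i$-coordinates let $\hat K_i\supset K_{B_i}$ be the convex hull of the compact set $\mathbb C\setminus U$, and let $\hat p_i\ge p(B_i)$ be its perimeter. Above some height, $H$ coincides with the vertical cylinder over $\hat K_i$. The corresponding end of $R$ is thus a cusp, whose horocycle at a large height $t$ has length $\hat p_i/t$.

Any other end comes from a parabolic $h\in G_0$ preserving a round disk in $U$. The plane spanning the boundary of this disk contains arbitrarily short arcs from a point to its $h$-image. Their nearest point projections to $\partial H$ give arbitrarily short loops around the end. Hence $R$ has finite area.

Consider the cusp neighborhoods in $R$ with boundary lengths $\hat p_i/t$, and let $t$ decrease from a large value. We claim that they remain embedded and disjoint while $t>1$. The inclusion $\partial H\to\mathbb H^3$ is 1-Lipschitz. So a radial ray in one of these neighborhoods, lifted to end at $x\in X$, stays at height at least $t$ in $B_x$-coordinates.

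Suppose that a first tangency occurs at $t>1$. The two radial rays from the point of tangency form a simple geodesic. Lift it to a geodesic $\alpha$ of $\partial H$, with ends $x,x'\in X$. The lifted point of tangency is interior to both $B_x$ and $B_{x'}$, so $x=x'$. In $B_x$-coordinates, $\alpha$ lies above height 1, and $\alpha\cup\{\infty\}$ is a Jordan curve on the sphere $\partial H\cup(\hat{\mathbb C}\setminus U)$.

Let $y\in X\setminus\{x\}$. Since $p(B_y)>\pi$, some $\lambda\in\Lambda$ has $|x-\lambda|_{B_y}>\frac12$. By (2.1), $|y-\lambda|_{B_x}<2$, so the geodesic from $y$ to $\lambda$ stays below height 1. The section of $H$ by the vertical plane through this geodesic is convex. Its lower boundary, together with its ideal points, contains a path in our sphere from $y$ to $\lambda$ below height 1. This path misses $\alpha$.

As $\hat{\mathbb C}\setminus\Omega_0$ is connected, all of $\mathbb C\setminus U$ therefore lies on one side of the Jordan curve. The other side is a disk in $\partial H$ bounded by a single complete geodesic, so it is a half-plane. But it lies in the union of a compact set and the cusp at $x$, and so has finite area. This contradiction proves the claim.

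The area of a cusp neighborhood equals its boundary length. By Böröczky's theorem [Bö], disjoint cusp neighborhoods occupy at most the fraction $3/\pi$ of the area of $R$. Letting $t\to1$ gives $\sum\hat p_i\le6|\chi(R)|$, which implies (2.2). ∎

*Proof of Theorem 1.1.* A lift of $F$ lies in the convex hull of $\Lambda$. Otherwise its distance from the hull has a positive maximum at some point $y$. Take the support plane perpendicular to the shortest segment from $y$ to the hull, and let $f$ be the hyperbolic sine of the signed distance from that plane. Since $F$ is pleated, it contains a geodesic segment through $y$. On this segment $f''=f$, while $f$ has a positive maximum at $y$, which is impossible.

Let $B\in\mathcal B$, and let $a,b$ divide $\partial K_B$ into arcs of equal length. Every $z\in\partial K_B$ satisfies
$$\Big|z-\frac{a+b}2\Big|\le\frac{|z-a|+|z-b|}2\le\frac{p(B)}4 .$$
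Equality throughout would force $K_B$ to be a segment. By Theorem 2.1, $p(B)\le12g-6$, so $\Lambda$ lies in a disk of radius less than $3g-\frac32$. Its convex hull lies under the hemisphere over that disk. Hence $d_N(F)<\ln(3g-\frac32)$. ∎

## 3. Compressing slopes and Dehn filling

Normalize $\Gamma$ so that the horoball above height 1 belongs to $\mathcal B$. Its stabilizer is a lattice $P\subset\mathbb C$ of translations, and a slope is a pair $\pm\gamma$ of primitive vectors of $P$. From now on $B$-coordinates are obtained by applying an element of $\Gamma$. Then $K_B$ is defined up to translation, and the difference set $K_B-K_B$ depends only on the $G$-orbit of $B$.

The first lemma uses piecewise geodesics in the Gromov–Thurston metric, as in [Wu2].

**Lemma 3.1.** *There is an absolute constant $c_0$ such that every compressing slope lies within distance $c_0$ of $K_B-K_B$ for some $B\in\mathcal B$.*

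*Proof.* Let $N_s$ be the part of $N$ above height $s$. If $|\gamma|>7$, the $2\pi$ construction [BH] replaces $N_{|\gamma|/7}$ by a negatively curved solid torus with meridian length 7. Its universal cover can be taken to be one fixed solid cylinder, with a metric invariant under rotations and translations. So $M(\gamma)$ has a complete metric of curvature at most $-\kappa$, where $\kappa>0$ is absolute.

By the local-to-global principle for quasigeodesics, there is $L_0=L_0(\kappa)$ such that a closed piecewise geodesic in $M(\gamma)$ is essential if its sides have length at least $L_0$ and its angles are at least $\pi/2$. Put $t=\max(2,e^{L_0})$ and $c_0=7t^2$. We may assume $|\gamma|>c_0$, so the metric is unchanged up to height $t^2$.

Consider a hyperbolic geodesic entering $N_t$. It reaches height $t^2$ exactly when its horizontal displacement before leaving $N_t$ has length at least $b=2t\sqrt{t^2-1}$. In that case it meets $\partial N_t$ at an angle of at most $\pi/6$ with the vertical.

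The kernel of $G\to\pi_1M(\gamma)$ is a nontrivial normal subgroup, so it contains a loxodromic element. Let $\alpha$ be the corresponding closed geodesic in $M$. Call an arc of $\alpha\cap N_t$ *deep* if it reaches height $t^2$. There is a deep arc, since otherwise $\alpha$ would be a null-homotopic closed geodesic in $M(\gamma)$.

Let $V\subset M(\gamma)$ be the locally convex solid torus bounded by $\partial N_t$. Replace each deep arc by the geodesic of $V$ homotopic to it in $V$ relative to its endpoints. The remaining arcs of $\alpha$ are geodesics of $M(\gamma)$. They descend to $\partial N$, so they have length at least $L_0$.

If every new arc reached height $t^2$, the resulting curve would have sides of length at least $L_0$ and angles at least $2\pi/3$, and would be essential. So some new arc stays below height $t^2$. Its horizontal displacement $v'$ and the displacement $v$ of the arc it replaces satisfy $|v'|<b\le|v|$. Hence $v-v'=k\gamma$ for an integer $k\ne0$.

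In suitable $B$-coordinates the deep arc lies on a geodesic with both ends in $\Lambda$, and $v$ is within $2t$ of the difference of these ends. Thus $k\gamma$ is within $b+2t\le c_0$ of $K_B-K_B$. This set is convex and symmetric about 0, so the same is true of $\gamma$. ∎

**Lemma 3.2.** *The compressing slopes lie in the union of two convex bodies, each symmetric about 0 and of perimeter at most $24g+2\pi c_0$.*

*Proof.* Let $h_B(\theta)$ be the support function of $K_B-K_B$. Cauchy's formula gives $\int_0^{2\pi}h_B=2p(B)$. If $\max h_B>3$, then $K_B$ contains a segment of length 3. In that case $h_B(\theta)\ge3|\cos(\theta-\theta_0)|$ for some $\theta_0$, and so $\int\min(h_B,3)\ge12$. Hence in all cases
$$\int_0^{2\pi}(h_B-3)_+\le2\big(p(B)-6\big)_+ .$$
Let $h^\pm=\sup_{B\in\mathcal B^\pm}h_B$, taken to be 0 if $\mathcal B^\pm$ is empty. Since $h^\pm\le3+\sum_{\mathcal B^\pm/G}(h_B-3)_+$, Theorem 2.1 gives
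$$\int_0^{2\pi} h^\pm\le6\pi+24(g-1)<24g.$$
By Lemma 3.1, the bodies with support functions $h^\pm+c_0$ are as required. ∎

**Lemma 3.3.** *If $D_1,D_2$ are convex bodies symmetric about 0, each of perimeter at most $L$, then $\operatorname{area}(D_1\cup D_2)\le L^2/(2\pi+4)$.*

*Proof.* Let $\rho$ be the radial function of one such body. Let $E$ be a $\pi$-periodic set of directions of measure $4\theta$, where $0<\theta<\pi/2$. We claim that
$$\frac12\int_E\rho^2\le\frac{L^2}{4(\pi+2\cot\theta)}. \tag{3.1}$$
Symmetric decreasing rearrangement of $\rho$ on $\mathbb R/\pi\mathbb Z$ does not increase the length $\int\sqrt{\rho^2+\rho'^2}$ [PS]. After rearranging and taking the convex hull, we may assume that the body is symmetric in both axes and that $E$ consists of the directions within $\theta$ of the $x$-axis.

Let $(s\cot\theta,s)$ be the boundary point in direction $\theta$. The boundary arc $\sigma$ from the positive $x$-axis to this point has length at most $L/4-s\cot\theta$. Along it $y$ increases from 0 to $s$, and $y\,|dx|+\sqrt{s^2-y^2}\,dy$ is at most $s$ times the element of length. So the area of the sector from direction 0 to direction $\theta$ is
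$$\frac{s^2\cot\theta}2+\int_\sigma y\,|dx|\le\frac{sL}4-\frac{s^2}4(\pi+2\cot\theta)\le\frac{L^2}{16(\pi+2\cot\theta)} .$$
This proves (3.1).

Apply (3.1) to $D_1$ on the set where its radial function is the larger, and to $D_2$ on the complement. If one of these sets has measure zero, the isoperimetric inequality suffices. Otherwise put $\tau=\cot\theta+\tan\theta\ge2$. We get
$$\operatorname{area}(D_1\cup D_2)\le\frac{L^2}2\cdot\frac{\pi+\tau}{\pi^2+4+2\pi\tau}.$$
The right side decreases with $\tau$ and equals $L^2/(2\pi+4)$ at $\tau=2$. ∎

*Proof of Theorem 1.2.* Since $N$ is maximal, nonzero vectors of $P$ have length at least 1. So the linear map taking a reduced basis of $P$ to the standard basis has norm bounded by an absolute constant.

Let $D$ be a convex body symmetric about 0, of perimeter at most $L$, where $L\ge2$. It contains $\operatorname{area}(D)/(k^2A)+O(L/k)$ nonzero points of $kP$ if $k\le L$, and none if $k>L$. By Möbius inversion, the number of slopes in $D$ is
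$$\frac3{\pi^2}\,\frac{\operatorname{area}(D)}A+O(L\ln L), \tag{3.2}$$
with an absolute implied constant.

Apply (3.2) to the two bodies of Lemma 3.2 and to their intersection. By Lemma 3.3, their union contains at most
$$\frac3{\pi^2A}\cdot\frac{(24g)^2}{2\pi+4}+O(g\ln g)$$
slopes, which is the stated bound. ∎

For lower bounds we need a partial converse to Lemma 3.1. It rests on the following case of a theorem of Susskind and Swarup [SS].

**(SS)** *If $H,H'<\Gamma$ are geometrically finite and $H'$ has no parabolics, then $H\cap H'$ is finitely generated and $\Lambda(H\cap H')=\Lambda(H)\cap\Lambda(H')$.*

**Lemma 3.4.** *Let $F$ be a closed quasi-Fuchsian surface whose limit set surrounds a set $Z\subset\mathbb C$. Then every slope in $Z-Z$ compresses $F$.*

*Proof.* Let $\gamma\in Z-Z$. The bounded domains of the Jordan curves $\Lambda$ and $\Lambda+\gamma$ meet. Neither contains the other, since they are translates. So the curves meet, and by (SS) there is $a\ne1$ in $G$ with $\gamma^{-1}a\gamma\in G$. The commutator $a^{-1}\gamma^{-1}a\gamma$ lies in $G$ and dies in $M(\gamma)$. It is nontrivial because $a$ is loxodromic and $\gamma$ is parabolic. ∎

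## 4. Proof of Theorem 1.3

In this section $M$ has finite volume. A *cusped surface* is a connected, oriented, noncompact quasi-Fuchsian surface $Y\to M$ of finite type. In particular, only its peripheral elements are parabolic. Each end of $Y$ in $N$ determines a vector $v\in P$. Let $Z(Y)$ be the Minkowski sum of the segments $[0,v]$.

**Theorem 4.1.** *Let $Y_1,\dots,Y_s$ be cusped surfaces such that every cusp of $M$ contains two of their ends with different slopes. There are a positive integer $q$ and a constant $c$ with the following property. Let $n_1,\dots,n_s$ be positive multiples of $q$, and put $Z=\sum n_iZ(Y_i)$. Then there is a closed quasi-Fuchsian surface of genus at most $\sum n_i|\chi(Y_i)|+c$ whose limit set passes within $c$ of every vertex of $Z$ and surrounds every point of $Z$ at distance more than $c$ from $\partial Z$.*

Masters and Zhang [MZ] introduced the idea of building closed surfaces from covers of cusped surfaces that have no additional ends; see also [BC2]. We arrange such covers along the sides of $Z$, and close up the result with pieces that do not depend on the $n_i$. Two further results are needed.

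**(CF)** [CF, Theorems 1.1 and 1.2]. *Any two disjoint closed round disks in $\hat{\mathbb C}$ are separated by the limit set of a closed quasi-Fuchsian subgroup of $\Gamma$. Every slope on every cusp is the slope of an end of a cusped surface.*

**(BC)** [BC1, Main theorem], strengthening [MZ]. *Let $Y$ be a noncompact orientable hyperbolic surface of finite area, and let $J<\pi_1Y$ be finitely generated with no peripheral elements. Given a finite subset of $\pi_1Y\setminus J$, there is a finite cover $Y'$, with as many ends as $Y$, whose group contains $J$ and misses that subset. Moreover, $J$ is the group of a compact subsurface of $Y'$ with connected complement.*

By choosing the finite subset suitably, we can make any given compact subset of $\mathbb H^2/J$ embed in $Y'$.

We begin the proof of Theorem 4.1. Passing to mod 2 homology covers, which only affects $q$, we may assume that each $Y_i$ has an even number of ends. Take two oppositely oriented copies of each $Y_i$. Shrink the cusps of $M$ until they are disjoint, which only rescales $\mathbb C$. We describe the construction at $N$; the same is done at every other cusp.

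Index the ends of our $2s$ surfaces in $N$ by $j\in\mathbb Z/m$, so that their vectors $u_j$ are in counterclockwise order. Put $\nu_j=n_i$ if the end $j$ belongs to a copy of $Y_i$. Then $\partial Z$ has successive vertices $z_j\in P$ with $z_{j+1}=z_j+\nu_ju_j$, where straight angles are allowed.

Let $\Gamma_j<\Gamma$ be the group of the surface with end $j$, conjugated so that this end has group $\Gamma_j\cap P=\langle u_j\rangle$. Fix a hyperbolic metric of finite area on each surface. Let $\mathbb H_j$ be the universal cover on which $\Gamma_j$ acts, and identify its circle at infinity with $\Lambda_j=\Lambda(\Gamma_j)$. The curve $\Lambda_j\setminus\{\infty\}$ lies in a strip parallel to $u_j$. After conjugating by an element of $P$, we may assume that this strip lies at distance at least 2 to the right of the line $\mathbb Ru_j$.

By (CF), choose a closed orientable quasi-Fuchsian group $G_N$ whose limit set surrounds a large disk about 0. We take the disk to contain the part of the $j$th strip where the coordinate in direction $u_j$ lies in $[-2,2]$, for every $j$. Then $\Lambda_j$ meets $\Lambda(G_N)$. By (SS), the group $J_j=\Gamma_j\cap G_N$ is nontrivial and finitely generated, with limit set $\Lambda_j\cap\Lambda(G_N)$. It has no parabolics.

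Let $\Delta_j\subset\mathbb H_j$ be the closed convex hull of the orbit $J_j\infty$. The quotient $\Delta_j/J_j$ has geodesic boundary, and is compact apart from one spike at $\infty$. The component of $\Lambda_j\setminus\Lambda(J_j)$ containing $\infty$ has infinite cyclic stabilizer $\langle W_j\rangle$ in $J_j$. So the ideal vertices of $\Delta_j$ adjacent to $\infty$ are
$$a_j=W_j^{-1}\infty,\qquad b_j=W_j\infty .$$

Let $I_j^+$ and $I_j^-$ be the closed arcs of $\Lambda_j$ cut off by the sides $(a_j,\infty)$ and $(\infty,b_j)$. Choose the generator $W_j$ so that $I_j^+$ goes to infinity in direction $u_j$. Both arcs miss $\Lambda(G_N)$, and hence miss the large disk. Thus the coordinate in direction $u_j$ is at least 2 on $I_j^+$ and at most $-2$ on $I_j^-$.

All these choices are now fixed. Let $Q_j\subset\mathbb H_j$ be the closed ball of radius $r$ about a fixed point of $\Delta_j$. The radius $r$ will be chosen later.

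**Lemma 4.2.** *For each $r$ there is $q$ with the following property. For every positive multiple $n$ of $q$, each of our surfaces $Y$ has an $n$-fold cover, with as many ends as $Y$, to which the surfaces $\Delta_j/J_j$ belonging to its ends lift as disjoint embedded subsurfaces. Moreover, $\Delta_j$ is the only component of their preimage in $\mathbb H_j$ that meets $Q_j$.*

*Proof.* Put $T_j=\Delta_j\cup J_jQ_j$. Choose a half-plane $\Pi_j\subset\mathbb H_j$ disjoint from $T_j$ and from its own nontrivial $J_j$-translates. The identification of $\mathbb H_j$ with the universal cover $\mathbb H^2$ of $Y$ can be changed by any element of the lattice $\pi_1Y$. We choose these identifications so that the complements of the $\Pi_j$ have disjoint closures in $\overline{\mathbb H}^2$. By ping-pong, the group $J$ generated by the $J_j$ is their free product and has no parabolics, and the sets $T_j/J_j$ embed disjointly in $\mathbb H^2/J$.

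Choose cusp neighborhoods of $Y$ so small that their preimage meets $T_j/J_j$ only in the tip of its spike. Apply (BC) to the compact set obtained by removing these tips. In the resulting cover $Y'$ the tips go to different ends, and each embeds because its horocyclic base does. So the disjoint union of the $T_j/J_j$ embeds in $Y'$.

Join the ends of $Y'$ in pairs by arcs missing the subsurface that carries $J$. Intersection with these arcs defines a homomorphism $\pi_1Y'\to\mathbb Z$ that vanishes on $J$ and is $\pm1$ on every end. The associated finite cyclic covers have as many ends as $Y'$. They lie between $\mathbb H^2/J$ and $Y'$, so they have all the required properties. Let $q$ be a common multiple of the degrees of the covers $Y'\to Y$. ∎

Take these covers, of degree $n_i$ over both copies of $Y_i$, and remove the interiors of all the $\Delta_j/J_j$. What remains is a surface $X$ with geodesic boundary, no cusps, and one spike for each end.

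Let $X_j\subset\mathbb H_j$ be the component of the preimage of $X$ adjacent to $\Delta_j$ along $(a_j,\infty)$. Its spike at $\infty$ lies between the edges $(a_j,\infty)$ and $(b_j+\nu_ju_j,\infty)$. Hence the ideal points of the translate $X_j+z_j$, other than $\infty$, lie in the arc
$$L_j=(I_j^++z_j)\cap(I_j^-+z_{j+1})\cap\mathbb C .$$
This arc is at bounded distance from the side $[z_j,z_{j+1}]$ of $Z$. Its 2-neighborhood lies in the half-strip erected outward on that side. Since $Z$ is convex, these half-strips have disjoint interiors. So **distinct arcs $L_j$ are at distance at least 4**.

Cut off the tips of the spikes of $X$. Attach a $2m$-gon, called a *cap*, along alternate sides to the $m$ cuts at $N$, in their cyclic order. Its $j$th free side joins the edge $(b_{j-1}+\nu_{j-1}u_{j-1},\infty)$ of $X_{j-1}$ to the edge $(a_j,\infty)$ of $X_j$, and we associate this side with the vertex $z_j$. Doing this at every cusp gives a compact orientable surface $\Sigma$.

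Map $\Sigma$ to $M$ as follows. On $X$ use the given maps, with the cuts far out in the cusps. On the cap, lift the $j$th cut to $X_j+z_j$, extend these lifts over the cap inside the horoball at $\infty$, and project.

The universal cover of a component of $\Sigma$ consists of lifted caps and lifted components of $X$, called *sheets*, joined in the pattern of a tree. Each sheet has a set of ideal points in $\hat{\mathbb C}$. Each cap has a horoball $B$, and we also denote the cap by $B$. It comes with $B$-coordinates in which the adjacent sheets are the $X_j+z_j$.

**Lemma 4.3.** *Let $B$ be a cap. Let $\xi$ be an ideal point of its $j$th sheet other than the tip at $B$, or an ideal point of a sheet beyond that one. Then $\xi$ is within distance 1 of $L_j$ in $B$-coordinates. In the second case, $\xi$ is within distance 1 of the center of the next cap on the path from $B$ to that sheet.*

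*Moreover, the holonomy of every essential loop in $\Sigma$ is loxodromic.*

*Proof.* In the first case $\xi\in L_j$. In the second, let $B'$ be the next cap, and use induction on the length of the path. We may assume that $\xi$ is not the center $x'$ of $B'$. In $B'$-coordinates, $\xi$ is within distance 1 of one of the arcs $L_i$, and the center $x$ of $B$ lies on another. So $|x-\xi|_{B'}\ge3$, and (2.1) gives $|x'-\xi|_B\le\frac13$. As $x'\in L_j$, this completes the induction.

A nontrivial covering transformation $h$ that preserves a sheet is a nonperipheral element of a cusped surface group, so it is loxodromic. Otherwise $h$ translates along a line in the tree. Let $x$ be the center of a cap on that line. By the first part, the points $h^kx$ and $h^{-k}x$, for $k>0$, stay in two disjoint compact sets. So the holonomy of $h$ is neither trivial nor parabolic. ∎

Let $\beta$ be a boundary line of the universal cover of a component of $\Sigma$. Let $w_\beta$ be the holonomy of a generator of its stabilizer, and let $\ell_\beta$ be the axis of $w_\beta$. There are two kinds of boundary lines. We describe each in a standard position and define a set $E_\beta$.

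**(I)** The line $\beta$ is a single edge of a sheet and covers a closed geodesic of $X$. After applying an element of $\Gamma$, it is a side of some $\Delta_j$, and $w_\beta\in J_j\subset G_N$. Let $E_\beta$ be the open arc of $\Lambda_j$ cut off by this side.

**(II)** The line $\beta$ passes alternately through caps and sheets. Suppose that it passes the cap at $\infty$ at the vertex $z_1$, and translate so that $z_1=0$. The covering transformation $\zeta\mapsto W_j\zeta+\nu_ju_j$ preserves $X_j$, and takes its edge $(\infty,a_j)$ to $(b_j+\nu_ju_j,\infty)$. Define $h_0=1$ and $h_i=h_{i-1}W_i^{-1}$ for $i\in\mathbb Z$. Then the successive caps along $\beta$ have centers $h_i\infty$, and the successive sheets are $h_{i-1}X_i$. Thus $w_\beta=h_m\in G_N$. Put $E_\beta=\bigcup_i h_{i-1}I_i^+$.

In both cases put $G_\beta=G_N$, and transport these definitions by $\Gamma$. The set $E_\beta$ is $w_\beta$-invariant, has compact quotient, and misses $\Lambda(G_\beta)$. Up to the action of $\Gamma$, **the triples $(w_\beta,G_\beta,E_\beta)$ form a finite list that does not depend on $r$ or on the $n_i$**.

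For a geodesic $\ell$ in $\mathbb H^3$, let $\rho_\ell$ be the flat metric on $\hat{\mathbb C}\setminus\partial\ell$ that equals $|d\zeta|/|\zeta|$ when $\partial\ell=\{0,\infty\}$. By compactness there is $\eta>0$, independent of $\beta$, $r$ and the $n_i$, such that
$$\rho_{\ell_\beta}\big(E_\beta,\ \Lambda(G_\beta)\setminus\partial\ell_\beta\big)\ge\eta. \tag{4.1}$$
Let $V_\beta$ be the closure of the set of ends of the edges of sheets along which $\beta$ runs. It contains $\partial\ell_\beta$.

**Lemma 4.4.** *Given $\varepsilon>0$, the following holds for all sufficiently large $r$, whatever the $n_i$. If $\beta\ne\beta'$ are boundary lines of the same universal cover, then $V_{\beta'}$ lies within $\rho_{\ell_\beta}$-distance $\varepsilon$ of a single point of $E_\beta$.*

*Proof.* Take any sequence of such pairs with $r\to\infty$. It suffices to show that, after passing to a subsequence and moving $\beta$ to a fixed standard position, $V_{\beta'}$ converges to a point of $E_\beta$.

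Since $\Delta_j+\nu_ju_j$ misses $Q_j$, all $\nu_j$ tend to infinity. At each cusp the sides of the convex polygon have fixed directions, not all parallel. This gives two facts.

(a) The distance from a vertex to the sides not containing it tends to infinity.

(b) If the distances from a point of a side to both ends of that side tend to infinity, then so does its distance to all other sides.

Call the subtree of caps and sheets met by a boundary line its *track*.

*Case 1.* The tracks share a cap $B$, or they are disjoint and the vertex of the track of $\beta$ nearest to the other track is a cap $B$. Use $B$-coordinates, translated so that $\beta$ passes at the vertex $z_j=0$. By Lemma 4.3, $V_{\beta'}\setminus\{\infty\}$ is at bounded distance from another vertex, or from a side not containing $z_j$. By (a), $V_{\beta'}$ converges to $\infty\in E_\beta$.

*Case 2.* Otherwise there is a sheet with distinct edges $\delta_0$ and $\delta$ such that $\beta$ runs along $\delta_0$ and the following holds. Each end $\xi$ of an edge of $\beta'$ is either an end of $\delta$, or lies beyond a cap $B$ that is centered at an end of $\delta$ and is not met by $\beta$.

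Normalize so that $\delta_0$ is a fixed side of $\Delta_j$. For type (I), also apply powers of $w_\beta$ to keep one end of $\delta$ in a compact subset of $E_\beta$. For type (II), take $\delta_0=(\infty,a_j)$, so that the ends of $\delta$ lie in $I_j^+$. All edges of the sheet other than $\delta_0$ miss $Q_j$. Hence, along a subsequence, both ends of $\delta$ converge to one point $y\in E_\beta$.

It remains to show that any sequence of points $\xi$ beyond caps $B$ as above converges to $y$. Fix an end $y_0\ne y$ of $\delta_0$. By Lemma 4.3, $|\xi-y_0|_B\ge3$. Our horoballs are disjoint, so we may assume that $B$ either shrinks to the point $y$ or is constant.

If $B$ shrinks to $y$, then $\xi\to y$, because the geodesic from $y_0$ to $\xi$ meets $B$.

If $B$ is constant, then its center is $y$. In $B$-coordinates, $y_0$ lies on the arc $L_i$ belonging to our sheet. The two edges of the sheet at $y$ miss $Q_j$, so their other ends converge to $y$. These are the ends of $L_i$, whose $B$-distances from $y_0$ therefore tend to infinity. By (b) and Lemma 4.3, $|\xi-y_0|_B\to\infty$. Again $\xi\to y$. ∎

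*Proof of Theorem 4.1.* For geodesics $\ell,\ell'$ at positive distance, consider the plane perpendicularly bisecting their common perpendicular. Let $O(\ell,\ell')$ be the closed disk at infinity on the side containing $\ell'$. Choose $R$ so that this disk has $\rho_\ell$-diameter less than $\eta/8$ whenever $d(\ell,\ell')\ge R$. Choose $\varepsilon<\eta/8$ so that $d(\ell,\ell')\ge R$ whenever the ends of $\ell'$ are within $\rho_\ell$-distance $2\varepsilon$ of each other. Now fix $r$ by Lemma 4.4 and $q$ by Lemma 4.2.

For each boundary circle of $\Sigma$, choose a lift $\beta$. By Scott's separability theorem [Sc], there is a finite index subgroup of $G_\beta$ containing $w_\beta$ with two properties. First, $w_\beta$ is represented by a simple closed curve in the corresponding cover. Second, $d(\ell_\beta,h\ell_\beta)\ge R$ for all its elements $h\notin\langle w_\beta\rangle$. Indeed, only finitely many double cosets of $\langle w_\beta\rangle$ have to be excluded. Let $S_\beta$ be this cover cut along the curve. It can be chosen independently of the $n_i$.

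Let $\Sigma_0$ be the surface $\Sigma$ for $n_1=\dots=n_s=q$, with the opposite orientation. Its boundary circles correspond to those of $\Sigma$ and have the same triples. Glue one boundary circle of each $S_\beta$ to $\Sigma$ and the other to $\Sigma_0$, compatibly with orientations. Join the maps to $M$ by $w_\beta$-equivariant homotopies, so that the lift of $S_\beta$ adjacent to $\beta$ has its group in $G_\beta$.

Let $S$ be the component of the resulting closed surface that contains the cap of $\Sigma$ at $N$. Since $\chi(\Sigma)-2\sum n_i\chi(Y_i)$ is constant, the genus of $S$ is at most $\sum n_i|\chi(Y_i)|+c$.

Call the lifts of the gluing circles to $\tilde S$ *seams*, and their complementary regions *pieces*. Axes of distinct seams bounding a common piece are at distance at least $R$. Let $\ell_{i-1},\ell_i,\ell_{i+1}$ be the axes of three seams crossed in succession, with $\ell_i=\ell_\beta$. By Lemma 4.4, one of the disks $O(\ell_i,\ell_{i\pm1})$ lies within $\eta/4$ of $E_\beta$. The other lies within $\eta/8$ of $\Lambda(G_\beta)$. By (4.1) they are disjoint, so
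$$O(\ell_i,\ell_{i+1})\subset\operatorname{int}O(\ell_{i-1},\ell_i). \tag{4.2}$$

A nontrivial element of $\pi_1S$ that preserves a piece has loxodromic holonomy, by Lemma 4.3 or because it lies in some $G_\beta$. Any other nontrivial element translates a sequence of successive seams. By (4.2), it maps a closed disk into its interior, so it too is loxodromic. Thus $S\to M$ is $\pi_1$-injective and has no parabolics. A closed surface is not a virtual fiber of a cusped manifold, so $S$ is quasi-Fuchsian by the theorem of Thurston and Bonahon; see [BC2, Theorem 1.7].

It remains to locate the limit set. Let $\beta$ be a boundary line of the piece containing the cap at $\infty$, and let $\xi_\pm$ be the ends of $\ell_\beta$. Let $\xi$ be an end of the axis of a seam beyond $\beta$. By (4.2), $\xi$ is within $\rho_{\ell_\beta}$-distance $\eta/8$ of $\Lambda(G_\beta)$. The point $\infty$ lies in $V_{\beta'}$ for some $\beta'\ne\beta$, so it is within $\eta/8$ of $E_\beta$. Therefore, with the principal branch of the logarithm,
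$$\Big|\log\frac{\xi-\xi_+}{\xi-\xi_-}\Big|=\rho_{\ell_\beta}(\xi,\infty)\ge\frac\eta2 .$$
This bounds $|\xi-\xi_-|$ by a fixed multiple of $|\xi_+-\xi_-|$. The latter is uniformly bounded, because $\ell_\beta$ covers one of a fixed finite set of closed geodesics in $M$.

Let $\beta_j$ be the seam passing our cap at $z_j$. The ends of the $\beta_j$ cut the circle at infinity of $\tilde S$ into $2m$ arcs. These lie alternately beyond $\beta_j$ and beyond the $j$th sheet. Ends of seams are dense in this circle. So Lemma 4.3 and the last paragraph show that the corresponding arcs of the limit set stay at uniformly bounded distance from $z_j$ and from $[z_j,z_{j+1}]$, respectively. The limit set thus passes near every vertex, and is homotopic to $\partial Z$ within a bounded neighborhood of $\partial Z$. It surrounds all points of $Z$ outside that neighborhood. ∎

*Proof of Theorem 1.3.* Take a finite family of cusped surfaces. Let $Z_0$ be the sum of their sets $Z(Y)$, and let $\chi_0$ be the sum of the numbers $|\chi(Y)|$. By (CF), the family can be enlarged to satisfy the hypothesis of Theorem 4.1. Apply that theorem with $n_i=n$ for the original surfaces and $n_i=q$ for the added ones. For each large $g$ we can choose $n=g/\chi_0-O(1)$ so that the resulting surface has genus at most $g$. Note that $Z\supset nZ_0$.

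The limit set has diameter at least $n\operatorname{diam}Z_0-O(1)$, and its convex hull reaches a height of at least half that diameter. The highest point lies on a boundary component of the hull, which covers a pleated surface homotopic to ours [Th]. Hence
$$e^{D_N(g)}\ge\frac{\operatorname{diam}Z_0}{2\chi_0}\,g-O(1). \tag{4.3}$$
If $Z_0$ has interior, the limit set surrounds a translate of $(n-O(1))Z_0$. By Lemma 3.4 and (3.2),
$$C_N(g)\ge\frac3{\pi^2}\,\frac{\operatorname{area}(Z_0-Z_0)}{A\,\chi_0^2}\,g^2-O(g\ln g). \tag{4.4}$$

For (1), use (CF) to choose a family with ends of two different slopes in $N$. Then $Z_0$ has interior, and both leading coefficients are positive.

For (2), use the totally geodesic genus one Seifert surface of the $(3,3,3)$ pretzel knot. Its boundary has length 6 on the maximal cusp [Ad, Section 5]. So $\chi_0=1$ and $\operatorname{diam}Z_0=6$, and (4.3) gives $e^{D_N(g)}\ge3g-O(1)$.

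For (3), decompose the figure eight knot complement into two regular ideal tetrahedra [Th]. Six faces meet at each edge, so the four faces form an immersed totally geodesic surface. Take the components of its orientation double cover, for which $\chi_0=4$. The maximal cusp torus is tiled by eight equilateral triangles of side 1. So $A=2\sqrt3$, and there are four edges in each of three directions. The ends of our surfaces run along straight lines and cover every edge twice.

Hence $Z_0$ is a regular hexagon of side 8, and $Z_0-Z_0$ has area $384\sqrt3$. The coefficient in (4.4) is
$$\frac3{\pi^2}\cdot\frac{384\sqrt3}{2\sqrt3\cdot16}=\frac{36}{\pi^2}.\qquad∎$$
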